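\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\RB}{{}^{B}\!R}
\newcommand{\bint}{\int_{\mathbf b}\!d^dx\sqrt g\;}
\newcommand{\fint}{\int_{\mathbf b}\!d^4x\sqrt g\;}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\gM}{\mathfrak M}
\begin{document}

\title{\bf Quantum effective action in brane induced gravity models\\ beyond the cutoff $\sqrt{Mm}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the curvature expansion of the one-loop action in the scalar model of brane induced gravity beyond its known cutoff $\sqrt{Mm}$, where $M$ is the bulk mass and $m$ is the DGP scale. This cutoff is set by the mass of a mode bound to the brane. We separate that mode to all orders on an arbitrary compact background. The action becomes the determinant of a Laplace type operator on the brane, plus loops of its propagator with local vertices, plus local terms. The new expansion has the cutoff $M$, and its remainder is bounded uniformly for $0\le m\le M$. For a four-dimensional brane we obtain all ultraviolet divergences, previously known only through second order in the background dimensionality, and correct two of the known coefficients. We also find the renormalized action up to terms that vanish as $M\to\infty$.
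\end{abstract}

\section{Introduction}

A kinetic term localized on a brane makes a bulk field behave four-dimensionally at short distances. This is the mechanism of the Dvali--Gabadadze--Porrati (DGP) model \cite{DGP}, whose loop corrections bear on the stability of its crossover scale \cite{Pujolas}. Covariant loop calculations are difficult here because the boundary conditions contain second tangential derivatives. Barvinsky and Nesterov reduced such problems to a Dirichlet problem and a determinant on the brane \cite{BN06}. The reduction was applied to a scalar model in flat space in \cite{BKKN} and on curved backgrounds in \cite{BN}. Our aim is to remove the main restriction on the result of \cite{BN}.

The model has the Euclidean action
\begin{equation}
S=\frac12\int_{\mathbf B}\!d^{d+1}X\sqrt G\,\big((\nabla\Phi)^2+(M^2+P)\Phi^2\big)
+\frac1{4m}\bint\big((\nabla\varphi)^2+(\mu^2+p)\varphi^2\big).
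\end{equation}
We take the bulk $\mathbf B$ to be smooth and compact, with boundary $\mathbf b$ of dimension $d\ge2$. The field $\varphi$ is the boundary value of $\Phi$, and $P$, $p$ are smooth real potentials. Let $y$ be the distance from the brane. The Dirichlet-to-Neumann operator $N$ sends $\varphi$ to $-\partial_y\Phi|_{\mathbf b}$, where $\Phi$ solves the bulk equation with this boundary value. By \cite{BN06} the one-loop action is the sum of the Dirichlet action, which has the usual $1/M$ expansion, and the brane action
\begin{equation}\label{A}
\Gamma=\tfrac12\ln\det A,\qquad A=2m\,\boldsymbol F^{\rm brane}=-\Box+\mu^2+p+2mN .
\end{equation}
Here $\Box$ is the covariant d'Alembertian of the brane. As in \cite{BN}, the factor $2m$ is assigned to the local measure. Our determinants are zeta-regularized.

The expansion found in \cite{BN} has the form
\begin{equation}\label{old}
\Gamma\sim (Mm)^{d/2}\sum_{n\ge0}\sum_{i\le n}\frac{O(\gM^{2n-i})}{M^n\,m^{n-i}}
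+M^d\sum_{n\ge0}\sum_{i\le n}\frac{m^i\,O(\gM^{n-i})}{M^n},
\end{equation}
where $O(\gM^j)$ denotes integrated local invariants of background dimensionality $j$. This is the mass dimension carried by curvatures, potentials and their derivatives. The first series requires $\gM\ll\sqrt{Mm}$. For a Planckian $M$ and $m$ of the order of the Hubble constant, it therefore fails below about $0.1$ mm. The expansion has no remainder estimate, and the limit $m\to0$ cannot be taken in it. Its coefficients were computed through $O(\gM^2)$, which leaves the four-dimensional divergences incomplete. We know of no later work that lifts these restrictions.

To state our result, introduce
\begin{equation}\label{H0}
m_+=\sqrt{m^2+M^2-\mu^2}-m,\qquad M_b^2=M^2-m_+^2=\mu^2+2mm_+,\qquad H_0=-\Box+p+M_b^2 .
\end{equation}
In flat space $e^{-m_+y}$ is the profile of a mode bound to the brane, and $M_b$ is its mass. For $\mu=0$ and $m\ll M$ one has $M_b^2\approx2Mm$. We fix the geometry and the potentials, so that $\gM\sim1$, and let $M\to\infty$ in the range
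\begin{equation}\label{range}
0\le m\le M,\qquad 0\le\mu\le M/2,\qquad H_0\ge c>0,
\end{equation}
with $c$ a fixed constant. We prove that for every $J\ge0$
\begin{equation}\label{main}
\boxed{\ \Gamma=\frac12\ln\det H_0+\sum_{j=1}^J\cS_j+\sum_{j=0}^J\cL_j+O\big(mM^{d-J-2}\ln M\big)\ }
\end{equation}
{\em uniformly in the range} (\ref{range}). The terms $\cL_j$ are local,
\begin{equation}\label{L}
\cL_j=mM^{d-1-j}\sum_I(\alpha_I+\beta_I\ln M)\bint I ,
\end{equation}
with a finite sum over invariants $I$ of dimensionality $j$. Each $\cS_j$ is a finite sum of regularized one-loop diagrams of a local $d$-dimensional theory,
\begin{equation}\label{S}
\cS_j=\sum\gamma\,m^lM^{l-j-r}\,\Tr^{H_0}\big(W_0H_0^{-1}W_1\cdots H_0^{-1}W_l\big),\qquad 1\le l\le j .
\end{equation}
The vertices $W_i$ are mass-independent covariant differential operators, of total order $r$ and total background dimensionality $j$. The coefficients $\alpha_I,\beta_I,\gamma$ are universal smooth functions of $m/M$ and $\mu^2/M^2$. Both $\cS_j$ and $\cL_j$ are $O(mM^{d-1-j}\ln M)$.

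Thus the expansion parameter is $\gM/M$, whatever the value of $\gM^2/Mm$, and {\em the cutoff rises from $\sqrt{Mm}$ to $M$}. The price is that the functionals of $H_0$ are left unexpanded. This cannot be avoided: we show that no purely local series is valid at $\gM^2\sim Mm$.

For $d=4$ we go further. Equation (\ref{zeta}) gives all ultraviolet divergences for arbitrary masses, including $M=0$. Equation (\ref{finite}) gives the renormalized action for bounded $m$ with an error $O(m\ln M/M)$. At this accuracy all nonlocality is contained in one Laplace type determinant with an explicit potential.

Keeping a light mode while integrating out heavy ones is the standard idea of effective field theory. It underlies the method of regions \cite{BS} and functional matching \cite{FPR}, and it was recently applied to Neumann zero modes in the Casimir problem \cite{FM}. In flat space the nonanalytic part of (\ref{old}) was summed in \cite{BKKN}, and the sum is the determinant of a field of mass $M_b$. An effective boundary operator with a mean curvature potential is known for Robin eigenvalues at large coupling \cite{PP}. Our symbol calculations follow the Riccati method used for the spectral invariants of $N$ itself \cite{PS,KL}. The new results are the all-order separation (\ref{main}) with its uniform remainder, and the four-dimensional formulas.

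\section{Perturbation theory for the brane-to-brane operator}

Near the brane the metric is $dy^2+g_{\alpha\beta}(x,y)dx^\alpha dx^\beta$, and a prime denotes $\partial_y$. The extrinsic curvature $k_{\alpha\beta}=\frac12g'_{\alpha\beta}$ has the sign used in \cite{BN}. We write $\hat k$ for the matrix $k^\alpha{}_\beta$ and put $k=\tr\hat k$, $k_i=\tr\hat k^i$. Bulk curvatures carry the label $B$, unlabelled ones are intrinsic, and $n$ is the inward normal. We will need
\begin{equation}\label{gauss}
(\hat k'+\hat k^2)_{\alpha\beta}=-\RB_{\alpha n\beta n},\qquad R=\RB-2\,\RB_{nn}+k^2-k_2 .
\end{equation}

With $\rho=\sqrt{g(y)/g(0)}$ and $\Phi=\rho^{-1/2}\psi$, the bulk equation becomes $\psi''=\cD\psi$, where
\begin{equation}\label{D}
\cD=-\rho^{1/2}\,\Box_y\,\rho^{-1/2}+M^2+U,\qquad U=P+\tfrac12k'+\tfrac14k^2 .
\end{equation}
The ansatz $\psi'=-\cN\psi$ gives
\begin{equation}\label{ric}
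N=\tfrac12k+\cN\big|_{y=0},\qquad \cN^2-\cN'=\cD .
\end{equation}
We use the following known fact \cite{BFK,LU,KL}. The operator $N$ is an elliptic pseudodifferential operator of order one with the parameter $M$. Its complete symbol is the unique formal solution of (\ref{ric}) with the leading term $\sqrt u$, where $u=g^{\alpha\beta}\xi_\alpha\xi_\beta+M^2$. At fixed $M\ge0$ the same equation determines its classical symbol at large $\xi$.

Ordering by the number of $y$-derivatives acting on $\cD$, we have $\cN\sim\sum_i\cN_i$ with
\begin{equation}\label{rec}
\cN_0=\cD^{1/2},\qquad \cN_0\cN_i+\cN_i\cN_0=\cN_{i-1}'-\sum_{0<l<i}\cN_l\cN_{i-l}.
\end{equation}
The operator $\cN_i$ has order $1-i$, and the first principal symbols are
\begin{equation}\label{ni}
n_1=\frac{u'}{4u},\qquad n_2=\frac{u''}{8u^{3/2}}-\frac{5u'^2}{32u^{5/2}},\qquad
n_3=\frac{u'''}{16u^2}-\frac{9u'u''}{32u^3}+\frac{15u'^3}{64u^4}.
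\end{equation}

We now put this expansion in covariant operator form. Let
\begin{equation}
T=M^2-\Box+p=H_0+m_+^2,\qquad \omega=\sqrt T .
\end{equation}
A {\em vertex of type} $(j,r)$ is an operator $W=I^{\alpha_1\dots\alpha_r}\nabla_{\alpha_1}\cdots\nabla_{\alpha_r}$ whose coefficient is a mass-independent local tensor of dimensionality $j$. Commuting derivatives to the right changes $(j,r)$ into $(j+i,r-i)$ with $i\ge0$. The commutator $\ad_TW=[T,W]$ is a sum of vertices of types $(j+1+i,\,r+1-i)$, $i\ge0$.

To control remainders, we say that a family of operators $B$ lies in $\cO^s$ if $\omega^{t-s}B\omega^{-t}$ is bounded uniformly in (\ref{range}) for each real $t$. Then $\cO^s\cO^{s'}\subset\cO^{s+s'}$ and $M\in\cO^1$. The class $\cO^s$ contains the operators of order $s$ with parameter \cite{Shubin}, and in particular the vertices of order $r\le s$. For $s<-d$ the trace norm obeys
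\begin{equation}\label{trn}
\|B\|_1\le C\Tr\omega^s\le CM^{d+s}.
\end{equation}
Throughout, $C$ denotes constants that are uniform in (\ref{range}) for large $M$.

Let $f$ be a rational function of $\omega$ whose poles lie in $-3M\le\omega\le0$ and whose coefficients are bounded by powers of $M$. With $\partial_T=(2\omega)^{-1}\partial_\omega$, the usual commutator expansions read
\begin{equation}\label{comm}
f\,W\sim\sum_{n\ge0}\frac{1}{n!}(\ad_T^nW)\,\partial_T^nf,\qquad
W f\sim\sum_{n\ge0}\frac{(-1)^n}{n!}(\partial_T^nf)\,\ad_T^nW .
\end{equation}
For any $K$, the remainder after sufficiently many terms lies in $\cO^{-K}$. Indeed, by Cauchy's formula the remainder of the first expansion is an integral of $(z-T)^{-1}(\ad_T^nW)(z-T)^{-n}$ against $f$. Each commutator raises the order by at most one, while each resolvent lowers it by two. The second expansion is treated in the same way. Cauchy's formula also gives $\partial_yf\sim\sum_n(\ad_T^nT')\,\partial_T^{n+1}f/(n+1)!$ when $T$ is extended to the slices $y>0$ as in (\ref{D}).

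Series in $W\omega^{-n}$ therefore form an algebra closed under $\partial_y$. In this algebra the anticommutator with $\omega$ equals right multiplication by $2\omega$, up to terms of higher dimensionality. Hence (\ref{rec}) can be solved in it recursively. Induction shows that $\cN_i$ contains only powers $\omega^{-n}$ with $n+i$ odd. By uniqueness of the symbol,
\begin{equation}\label{E}
E\equiv N-\omega\sim\sum_{j\ge1}E_j,\qquad E_j\in\cO^{1-j},\qquad E-\sum_{j\le J}E_j\in\cO^{-J}.
\end{equation}
Here $E_j$ is a finite sum of terms $W\omega^{1-j-r}$ with $W$ of type $(j,r)$. This is the series of \cite{BN}, with $p$ included in the square root. From (\ref{D}) and (\ref{ni}),
\begin{equation}\label{E12}
E_1=\tfrac12k+\tfrac12k^{\alpha\beta}\nabla_\alpha\nabla_\beta\,\omega^{-2},\qquad
E_2=\tfrac12(U-p)\,\omega^{-1}+(\text{terms with }r\ge1).
\end{equation}

\section{Perturbation theory for the determinant}

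We recall some facts on regularized traces \cite{Scott}. Let $B$ be a classical pseudodifferential operator and $Q$ a positive elliptic operator of order two. Then $\Tr(BQ^{-z})=\res B/2z+\Tr^QB+O(z)$. This defines the weighted trace $\Tr^Q$, which equals $\Tr$ for orders below $-d$. The residue $\res B$ is $(2\pi)^{-d}$ times the integral over $|\xi|=1$ and over $\mathbf b$ of the symbol of degree $-d$. It is cyclic. Moreover
\begin{gather}
\Tr^QB-\Tr^{\tilde Q}B=-\tfrac12\res\big(B(\ln Q-\ln\tilde Q)\big),\label{weight}\\
\partial_t\ln\det A_t=\Tr^{A_t}(\dot A_tA_t^{-1}),\qquad
\partial_t\zeta_{A_t}(0)=-\tfrac12\res(\dot A_tA_t^{-1}).\label{var}
\end{gather}

We also use the standard large mass expansion \cite{BV85,Shubin} in the following form. Let $Q=\nu^2-\Box+p$. Let $B$ be a product of vertices of total type $(j,r)$ and of rational functions of $\sqrt Q$ with poles only on the nonpositive axis. Suppose these functions are jointly homogeneous of degree $a$ in $\sqrt Q$ and in masses whose ratios to $\nu$ range over a compact set, on which the coefficients are smooth. Then, as $\nu\to\infty$,
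\begin{equation}\label{SD}
\Tr^QB\sim\sum_{i\ge0,\ i+r\ \rm even}\nu^{d+a+r-i}\sum_{\dim I=j+i}(\alpha_I+\beta_I\ln\nu)\bint I .
\end{equation}
The coefficients are smooth in the mass ratios, and the remainder is uniformly of the order of the first omitted term. To obtain (\ref{SD}), one brings $B$ to the form $Wf$ by (\ref{comm}) and inserts the Schwinger--DeWitt expansion. Each momentum integral then scales as a power of $\nu$ and has at most a simple pole at $z=0$. The parity condition holds because the number of brane indices to be contracted must be even.

Since $m_+^2+2mm_+=M^2-\mu^2$, the operator (\ref{A}) is exactly
\begin{equation}\label{fact}
A=A_0+2mE,\qquad A_0=H_0\,q(\omega),\qquad q(\omega)=1+\frac{2m}{\omega+m_+}.
\end{equation}
In the range (\ref{range}) we have $0.3M<m_+\le M$. Put $\Lambda^2=1+M_b^2$. Combining $H_0\ge c$ with $H_0\ge-\Box+M_b^2-\max|p|$ gives
\begin{equation}\label{gap}
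A_0\ge H_0\ge C^{-1}(\Lambda^2-\Box),\qquad mM\le C\Lambda^2,\qquad \Lambda\le CM .
\end{equation}
The operator $E$ is uniformly bounded by (\ref{E}). Therefore $X=2mEA_0^{-1}$ satisfies
\begin{equation}\label{X}
\|X\|\le\frac{Cm}{\Lambda^2}\le\frac CM,\qquad \Tr|X|^d\le Cm^d\Tr H_0^{-d}\le Cm^d .
\end{equation}
The first bound does not deteriorate as $m\to0$, because the factor $m$ in the perturbation compensates the small gap. This is what makes a cutoff $M$ possible.

For large $M$ the operators $A_t=A_0+2mtE$, $0\le t\le1$, are positive, and $\dot A_tA_t^{-1}=X(1+tX)^{-1}$. Equations (\ref{weight}) and (\ref{var}) give, for $n\ge d$,
\begin{equation}\label{series}
\ln\det A=\ln\det A_0+\sum_{l=1}^n\frac{(-1)^{l+1}}{l}\Tr^{H_0}X^l+(\text{residue})+O(m^dM^{d-n-1}).
\end{equation}
The remainder is $(-1)^n\int_0^1dt\,t^n\Tr[X^{n+1}(1+tX)^{-1}]$, which we have bounded by (\ref{X}) and H\"older's inequality. The residue comes from changing the weight from $A_t$ to $H_0$. It is computed from the large momentum expansion of symbols, so it is local, divisible by $m$, and polynomial in $m$, $m_+$ and $M^2$. By dimensional analysis it is a finite sum of terms (\ref{L}).

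Along the path $H_0\big(1+2mt/(\omega+m_+)\big)$ the same argument gives
\begin{equation}\label{A0}
\ln\det A_0=\ln\det H_0+\int_0^1dt\;\Tr^T\frac{2m}{\omega+m_++2mt}+(\text{residue}).
\end{equation}
By (\ref{SD}) with $\nu=M$, everything here except $\ln\det H_0$ expands in terms (\ref{L}).

\section{Separation of the bound mode}

It remains to treat $X^l$, where $X=2mE\,q^{-1}H_0^{-1}$. Moving all the propagators $H_0^{-1}$ through the vertices would produce powers of $\gM/M_b$. We therefore never move them.

Call a {\em coefficient} any polynomial in $m$, $m_+^{\pm1}$ and $(m_++m)^{-1}$. A homogeneous coefficient of degree $a$ equals $M^a$ times a smooth function of $m/M$ and $\mu^2/M^2$. Call a {\em heavy factor} any polynomial, with such coefficients, in
\begin{equation}
\omega^{\pm1},\qquad(\omega+m_+)^{-1},\qquad(\omega+m_++2m)^{-1}.
\end{equation}
The function $1/q$ is a heavy factor, and $\partial_T$ preserves this class. The key step is the exact division formula
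\begin{equation}\label{div}
f(\omega)\,H_0^{-1}=f(m_+)\,H_0^{-1}+\hat f(\omega),\qquad \hat f(\omega)=\frac{f(\omega)-f(m_+)}{\omega^2-m_+^2}.
\end{equation}
If $f$ is heavy, then $f(m_+)$ is a coefficient and $\hat f$ is again heavy. For the generator $\omega$ we have $\hat f=(\omega+m_+)^{-1}$. For $f=(\omega+a)^{-1}$ with $a=0$, $m_+$ or $m_++2m$ we have
\[
\hat f=-\frac1{(m_++a)(\omega+a)(\omega+m_+)} .
\]
Products are handled by $\widehat{f_1f_2}=\hat f_1f_2+f_1(m_+)\hat f_2$.

A {\em word} is a coefficient times a product of vertices, heavy factors and propagators $H_0^{-1}$. It is {\em light} if it has at least one propagator and no heavy factors. It is {\em heavy} if it has the form $Wf(\omega)$. We claim that {\em for any $K$, every word is a finite sum of light and heavy words plus an operator in $\cO^{-K}$}.

The proof is by induction on the total number of heavy factors and propagators. If the word has no propagators, we move the heavy factors to the right by (\ref{comm}) and multiply them. If it has no heavy factors, there is nothing to prove. Otherwise some heavy factor is separated from some propagator by vertices only. We carry this factor across the vertices by (\ref{comm}) and apply (\ref{div}). The first term of (\ref{div}) has one heavy factor fewer and the second has one propagator fewer, so the induction hypothesis applies to both.

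It remains to check the truncation errors. Every factor of a word lies in some $\cO^s$. In particular $H_0^{-1}\in\cO^0$, because it is uniformly bounded and commutes with $\omega$. A sufficiently late truncation of (\ref{comm}) therefore leaves an error in $\cO^{-K}$ after multiplication by the other factors. Only finitely many truncations are made, and the claim follows.

These operations preserve homogeneity. They never remove a factor $m$, create a propagator, or lower the background dimensionality. Each commutator with $T$ raises that dimensionality. We fix the order of the operations once and for all. Then each dimensionality $j$ receives finitely many words, which do not depend on the truncation once it is deep enough.

\section{Large mass expansion and its cutoff scale}

Insert (\ref{E}) into (\ref{series}) and apply the separation to each word. We choose $n$ and $K$ so large that the remainder in (\ref{series}), and the traces of all errors in $m\cO^{-K}$, are $O(mM^{d-J-2})$. The latter is possible by (\ref{trn}). We are left with finitely many light and heavy words.

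A heavy word of dimensionality $j$ has total mass dimension zero and contains a factor $m$. Changing its weight from $H_0$ to $T$ costs a local residue of dimensionality at least $j$. Equation (\ref{SD}) with $\nu=M$ then expands its trace in terms (\ref{L}) of dimensionality at least $j$. Together with the local terms of (\ref{series}) and (\ref{A0}), this defines the $\cL_j$. The terms of dimensionality above $J$ and the remainders are $O(mM^{d-J-2}\ln M)$.

The light words of dimensionality $j$, taken with the factor $\frac12$ of (\ref{A}), define $\cS_j$. A word with $l$ propagators comes from $X^{l'}$ with $l\le l'\le j$. Its coefficient is thus divisible by $m^l$, and by homogeneity it has the form shown in (\ref{S}). Its trace depends on the masses only through $M_b$. For bounded $M_b$ this trace is bounded, by continuity and the condition $H_0\ge c$. For large $M_b$ we apply (\ref{SD}) with $\nu=M_b$. In both cases
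\[
\big|\Tr^{H_0}(W_0H_0^{-1}\cdots H_0^{-1}W_l)\big|\le C\Lambda^{d-2l+\bar r}\ln M,
\]
where $\bar r$ is the largest even integer not exceeding $r$. Using $mM\le C\Lambda^2$, we find that the contribution of the word is at most
\begin{equation}\label{light}
C\,m\,M^{1-j-r}\Lambda^{d-2+\bar r}\ln M\;\le\;C\,m\,M^{d-1-j}\ln M .
\end{equation}
The words with $j>J$ therefore belong to the remainder. This completes the proof of (\ref{main}).

The construction is an algorithm. For example, with $Z=q(m_+)=1+m/m_+$, equations (\ref{E12}) and (\ref{div}) give in any dimension
\begin{equation}
\cS_1=\frac m{2Z}\Tr^{H_0}\Big[\Big(k+\frac{k^{\alpha\beta}\nabla_\alpha\nabla_\beta}{m_+^2}\Big)H_0^{-1}\Big].
\end{equation}

If also $M_b\gg\gM$, we may expand $\ln\det H_0$ and the $\cS_j$ in powers of $\gM/M_b$. For $\mu=0$ and $m\ll M$ this yields a series of the first type in (\ref{old}), with logarithms for even $d$. The $\cL_j$ yield a series of the second type. The cutoff $\sqrt{Mm}$ thus enters only through this last, optional step.

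No other purely local series can do better. Take $\mathbf B=[0,1]\times\mathbb T^d$ with a flat torus and $P=p=\mu=0$. All vertices of positive dimensionality vanish, so (\ref{main}) reduces to $\frac12\ln\det H_0$ and a multiple of the volume. Let $M\to\infty$ with $mM=\kappa>0$ fixed. By the method of images, the part of $\Gamma$ that depends on the shape of the torus tends to
\begin{equation}
-{\rm vol}(\mathbb T^d)\sum_{v\ne0}\int_0^\infty\frac{ds}{s}\,\frac{e^{-2\kappa s-|v|^2/4s}}{(4\pi s)^{d/2}},
\end{equation}
where $v$ runs over the period lattice. This quantity is unbounded as the shortest period shrinks at fixed volume. Hence there are two backgrounds with identical integrated local invariants whose actions differ by a nonzero amount in the limit.

\subsection{Complete ultraviolet divergences for $d=4$}

In dimensional regularization $\Gamma^{\rm div}=-\zeta_A(0)/(4-d)$. This quantity is determined by the classical symbol of $A$, so the restrictions (\ref{range}) are not needed here. With $\bar p=\mu^2+p$, the result is
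\begin{equation}\label{zeta}
\begin{split}
\zeta_A(0)=\frac1{16\pi^2}\fint\Big\{&\tfrac1{180}\big(R_{\alpha\beta\gamma\delta}^2-R_{\alpha\beta}^2\big)+\tfrac12\big(\bar p-\tfrac16R\big)^2\\
&+m\,\mathcal B_3+m^2\mathcal B_2-3m^3k+4m^4\Big\},
\end{split}
\end{equation}
where
\begin{align}
\mathcal B_2={}&2(M^2+P)-4\bar p+\tfrac13R-\tfrac34\RB_{nn}+\tfrac23k^2-\tfrac5{12}k_2,\\
\mathcal B_3={}&\tfrac14k\,(3\bar p-M^2-P)-\tfrac12P_{;n}-\tfrac1{12}Rk-\tfrac16R^{\alpha\beta}k_{\alpha\beta}
+\tfrac9{32}k\,\RB_{nn}\nonumber\\
&+\tfrac3{16}\big(\RB_{nn;n}-k^{\alpha\beta}\,\RB_{\alpha n\beta n}\big)-\tfrac5{32}k_3+\tfrac{27}{128}kk_2-\tfrac{11}{256}k^3 .
\end{align}

To derive it, write $A=L+2m\cN$ with $L=-\Box+\hat p$ and $\hat p=\bar p+mk$. Inverses below are parametrices. Define $[B]=8\pi^2\res B$. For $B$ of order $-4$ this is the integral over the brane of the average $\langle\cdot\rangle$ of the principal symbol over $|\xi|=1$. Put $[(L^{-1}\cN)^l]=\int\!\sqrt g\;i_l$. The second formula of (\ref{var}) gives
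\begin{equation}\label{zi}
16\pi^2\big(\zeta_A(0)-\zeta_L(0)\big)=\fint\big(-2m\,i_1+2m^2i_2-\tfrac83m^3i_3+4m^4i_4\big).
\end{equation}
The standard heat kernel coefficients \cite{Vass} give $\zeta_L(0)$ as the first line of (\ref{zeta}) with $\bar p$ replaced by $\hat p$. With $V=M^2+U$ they also give
\begin{equation}\label{D1}
[\cD^{-1}]=\fint\big(\tfrac16R-V\big).
\end{equation}

We use three observations. First, $L^{-1}=\cD^{-1}-\cD^{-1}(\hat p-V)\cD^{-1}$ up to order $-6$. Second, $W\omega^{-n}$ has zero residue for odd $n$, since its symbol of degree $-4$ is odd in $\xi$. This removes every product in which the total power of $\omega$ is odd, such as $\cD^{-1}\cN_0$, $\cD^{-1}\cN_2$ and $\cD^{-3/2}\cN_1$. Third, multiplying the equation (\ref{rec}) for $\cN_1$ by $\cD^{-3/2}$ and using cyclicity gives
\[
[\cD^{-1}\cN_1]=-\tfrac14\partial_y[\cD^{-1}]
=\fint\Big(\tfrac1{12}\big(R^{\alpha\beta}k_{\alpha\beta}-\tfrac12Rk\big)+\tfrac14(kV+V')\Big).
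\]
The last step is the metric variation of (\ref{D1}). It follows that
\begin{align}
i_4&=1,\qquad i_3=3\langle n_1\rangle,\qquad
i_2=\tfrac16R-V-2(\hat p-V)+\langle2n_2+n_1^2\rangle,\nonumber\\
i_1&=\tfrac1{12}\big(R^{\alpha\beta}k_{\alpha\beta}-\tfrac12Rk\big)+\tfrac14(kV+V')-(\hat p-V)\langle n_1\rangle+\langle n_3\rangle .\label{il}
\end{align}
In these averages $u=|\xi|^2=1$.

The derivatives $u'$, $u''$, $u'''$ are the quadratic forms of the matrices $-2\hat k$, $\ 4\hat k^2-2\hat k'$ and $-2\hat k''+8\hat k'\hat k+4\hat k\hat k'-8\hat k^3$. Averaging over $S^3$, with $t=\tr\hat k\hat k'$, we obtain
\begin{gather}
\langle u'\rangle=-\tfrac12k,\qquad \langle u''\rangle=k_2-\tfrac12k',\qquad \langle u'^2\rangle=\tfrac16(k^2+2k_2),\qquad
\langle u'''\rangle=-\tfrac12k''+3t-2k_3,\nonumber\\
\langle u'u''\rangle=\tfrac16kk'+\tfrac13t-\tfrac13kk_2-\tfrac23k_3,\qquad
\langle u'^3\rangle=-\tfrac1{24}(k^3+6kk_2+8k_3).\label{av}
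\end{gather}
By (\ref{ni}), $\langle n_1\rangle=-k/8$ and
\begin{align*}
\langle2n_2+n_1^2\rangle&=-\tfrac18k'+\tfrac16k_2-\tfrac1{24}k^2,\\
\langle n_3\rangle&=-\tfrac1{32}k''+\tfrac3{32}t-\tfrac3{64}kk'-\tfrac1{64}k_3+\tfrac9{256}kk_2-\tfrac5{512}k^3 .
\end{align*}
Equation (\ref{gauss}) gives $k'=-k_2-\RB_{nn}$, $\ t=-k_3-k^{\alpha\beta}\,\RB_{\alpha n\beta n}$ and $k''=-2t-\RB_{nn;n}$. Thus $i_3=-3k/8$ and
\begin{align}
i_2={}&M^2+P-2\hat p+\tfrac16R-\tfrac38\RB_{nn}+\tfrac5{24}(k^2-k_2),\nonumber\\
i_1={}&\tfrac18k(\hat p+M^2+P)+\tfrac14P_{;n}+\tfrac1{12}\big(R^{\alpha\beta}k_{\alpha\beta}-\tfrac12Rk\big)-\tfrac9{64}k\,\RB_{nn}\nonumber\\
&+\tfrac3{32}\big(k^{\alpha\beta}\,\RB_{\alpha n\beta n}-\RB_{nn;n}\big)+\tfrac5{64}k_3-\tfrac{27}{256}kk_2+\tfrac{11}{512}k^3 .\label{i1}
\end{align}
Substitution into (\ref{zi}) gives (\ref{zeta}).

To compare with the arXiv version of \cite{BN}, multiply the integrand of (\ref{zeta}) by $-2$ and eliminate $R$ by (\ref{gauss}). All terms listed there are reproduced, with two exceptions. The term $2(\mu^2-4m^2)p$ must have the opposite sign, as is also required by the fact that $A$ depends only on $\mu^2+p$. The term $\frac92m^2k_{\alpha\beta}^2$ must be $\frac32m^2k_{\alpha\beta}^2$. An exact spectrum confirms the latter in Sect.~\ref{checks}.

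\subsection{The renormalized action for $d=4$}

Let $0\le m\le m_0$ with $m_0$ fixed, and put $\mu=0$. A fixed $\mu^2$ can be included in $p$. Define $H=-\Box+v$ by
\begin{equation}\label{v}
v=p+2mM+mk-2m^2+\frac mM\Big(P-p-\tfrac12\RB_{nn}+\tfrac14k^2-\tfrac12k_2-\tfrac12mk+m^2\Big).
\end{equation}
We show that, uniformly for such $m$ with $H_0\ge c$,
\begin{equation}\label{finite}
\begin{split}
\Gamma={}&\tfrac12\ln\det H+\big(\zeta_A(0)-\zeta_H(0)\big)\ln 2M+\mathcal C+O\Big(\frac{m\ln M}{M}\Big)\\
&+\frac{mM}{32\pi^2}\fint\Big(-\tfrac43M^2-8m^2+5mk+6p-2P\\
&\hspace{10em}-\tfrac23R+\tfrac12\RB_{nn}+\tfrac1{18}k_2-\tfrac29k^2\Big).
\end{split}
\end{equation}
Here $\zeta_H(0)$ is the first line of (\ref{zeta}) with $\bar p$ replaced by $v$. The term $\mathcal C$ is a finite counterterm, that is, a local functional of total dimension four which is polynomial in $m$ and $M^2$. It depends on the renormalization scheme, and we do not compute it. The odd powers of $M$ in (\ref{finite}) are scheme independent.

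Take $J=3$ in (\ref{main}), and call terms $O(m\ln M/M)$ negligible. Now $\Lambda^2\le CM$. By the first bound in (\ref{light}), a light word is negligible unless $j+r-\bar r/2\le2$. The surviving types are $(1,0)$, $(1,2)$ and $(2,0)$. From (\ref{E12}) and (\ref{div}), their contribution to $2\Gamma$ is
\begin{equation}\label{kept}
\frac mZ\Tr^{H_0}\Big[\Big(k+\frac{U-p}{m_+}+\frac{k^{\alpha\beta}\nabla_\alpha\nabla_\beta}{m_+^2}\Big)H_0^{-1}\Big]
-\frac{m^2}{2Z^2}\Tr^{H_0}\big(kH_0^{-1}\big)^2 .
\end{equation}
The term $X^2$ also produces $k^2H_0^{-1}$ with a coefficient $O(m^3/M^3)$, which is negligible. Next write
\[
k^{\alpha\beta}\nabla_\alpha\nabla_\beta=\tfrac14kM_b^2-\tfrac14kH_0+\tfrac14kp+\big(k^{\alpha\beta}-\tfrac14kg^{\alpha\beta}\big)\nabla_\alpha\nabla_\beta .
\]
The second term gives a local trace. The last two give traces $O(\Lambda^2\ln M)$, because the leading term of (\ref{SD}) vanishes for a traceless tensor. They are negligible after multiplication by $m/M^2$.

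Up to local and negligible terms, (\ref{kept}) is therefore the second order Taylor polynomial of $\ln\det(H_0+\delta)-\ln\det H_0$ with
\[
\delta=\frac mZ\Big(k+\frac{U-p}{m_+}+\frac{kM_b^2}{4m_+^2}\Big).
\]
The Taylor remainder is $O(m^3\Tr H_0^{-3})=O(m^3/\Lambda^2)$ and is negligible. Expanding in $1/M$ gives $p+M_b^2+\delta=v+O(m/M^2)$. This last difference changes $\ln\det$ by $O(mM^{-2}\Lambda^2\ln M)$, which is negligible too. We expand the smooth coefficients of the local terms in $m/M$ and conclude that
\begin{equation}\label{poly}
\Gamma-\tfrac12\ln\det H=\sum_{l\ge1}\ \sum_{\dim I\le4-l}m^lM^{4-l-\dim I}(\alpha_{lI}+\beta_{lI}\ln M)\fint I+O\Big(\frac{m\ln M}M\Big)
\end{equation}
with universal numbers $\alpha_{lI}$, $\beta_{lI}$.

The logarithms are fixed by scaling. If all lengths are multiplied by $s$ and all masses divided by $s$, the left side of (\ref{poly}) changes by $-(\zeta_A(0)-\zeta_H(0))\ln s$. On the right only $\ln M$ changes. The coefficient of $\ln M$ is thus $\zeta_A(0)-\zeta_H(0)$, up to negligible terms. The remaining terms with $M^0$ and $M^2$ are counterterms.

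The terms with $M$ and $M^3$ can be read off at fixed $m>0$, where $M_b\to\infty$ and (\ref{SD}) applies to the light traces as well. Let $\simeq$ denote equality up to counterterms and $o(M)$. In this limit invariants of dimensionality $j\ge3$ contribute $O(M^{1/2}\ln M)$, and the terms $l\ge2$ of (\ref{series}) contribute $O(\ln M)$. Only $\ln\det A_0+\Tr^TX$ through dimensionality two is needed. With $\lambda=|\xi|^2$, $w=\sqrt{\lambda+M^2}$ and $a=\lambda+2mw$, this gives
\begin{equation}\label{mom}
32\pi^2\Gamma\simeq\fint\int_0^\infty\!d\lambda\,\Big\{\Big(\lambda+\frac R6\Big)\ln a+\frac\lambda a\Big(p+mk+\frac{mU}w+2m\langle n_1+n_2\rangle\Big)\Big\}.
\end{equation}
We take finite parts with a sharp cutoff on $\lambda$. This differs from the weight $T$ by a counterterm, since the large $\lambda$ expansion of the integrand is polynomial in $m$ and $M^2$. In terms of the unit sphere averages (\ref{av}),
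\[
\langle n_1+n_2\rangle=-\frac{k\lambda}{8w^2}+\frac{\lambda\langle u''\rangle}{8w^3}-\frac{5\lambda^2\langle u'^2\rangle}{32w^5}.
\]
The integrals are elementary in the variable $w$, because $a=(w-m_+)(w+m_++2m)$. With $b=M_b^2$ and $\ell=\ln4M^2$ they are
\begin{gather*}
\int\!d\lambda\,\lambda\ln a\simeq\tfrac12b^2\big(\ln b-\tfrac32\big)-\tfrac43mM^3+4m^3M(\ell-2),\\
\int\!d\lambda\,\ln a\simeq-b(\ln b-1)+2mM(\ell-2),\qquad
\int\!d\lambda\,\frac\lambda a\simeq b(\ln b-1)-2mM(\ell-3),\\
\int\!d\lambda\,\frac{\lambda^2}{w^2a}\simeq M^2\ln M^2+4mM,\qquad
\int\!d\lambda\,\frac{\lambda^{n+1}}{w^{2n+1}a}\simeq-2M,\ -4M,\ -\tfrac{16}3M\quad(n=0,1,2).
\end{gather*}
On the other hand, the ordinary large mass expansion gives
\[
16\pi^2\ln\det H\simeq\fint\Big\{\tfrac12b^2\big(\ln b-\tfrac32\big)+\big(p+mk-\tfrac16R\big)\,b(\ln b-1)\Big\}.
\]
All terms with $\ln b$ cancel in the difference, as (\ref{poly}) requires. The logarithms that remain agree with the scaling argument. The other terms are $mM$ times the integral of
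\[
-\tfrac43M^2-8m^2-\tfrac23R+6(p+mk)-mk-2U-\langle u''\rangle+\tfrac53\langle u'^2\rangle .
\]
Inserting (\ref{D}), (\ref{av}) and (\ref{gauss}) gives (\ref{finite}).

\section{The Dirichlet limit and solvable backgrounds}\label{checks}

Suppose $-\Box+\mu^2+p>0$. Every term of (\ref{main}) except the first, including the remainder, carries a factor $m$. The limit $m\to0$ can therefore be taken in the expansion itself. It gives $\frac12\ln\det(-\Box+\mu^2+p)$, the result obtained in \cite{BN} by a separate argument.

The four-dimensional coefficients can be tested on exact spectra. On the boundary of the flat unit five-ball, $\hat k=-1$ and $R=12$. The harmonics are labelled by $x=\frac32,\frac52,\dots$, with multiplicity $\frac13x(x^2-\frac14)$ and $-\Box=x^2-\frac94$. For $M=P=\bar p=0$ one has $N=x-\frac32$. The change of $\zeta_A(0)$ from its value at $m=0$ is $-\frac12$ times the coefficient of $1/x$ in
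\[
\tfrac13x\big(x^2-\tfrac14\big)\ln\Big(1+\frac{2m(x-3/2)}{x^2-9/4}\Big).
\]
It equals $\frac16(6m+13m^2+12m^3+4m^4)$, in agreement with (\ref{zeta}). The coefficient $\frac92$ of \cite{BN} would give $7m^2$ in place of $13m^2$.

Bulk curvature is tested on a geodesic ball of radius $\theta$ in the unit five-sphere, with $M=0$ and the conformal value $P=\frac{15}4$. Here $k=-4\cot\theta$, and conformal covariance gives $N=x/\sin\theta+\frac38k$. Hence $i_1=\frac18k\hat p+\cot\theta/\sin^2\theta$, which is the value of (\ref{i1}).

A non-umbilic test is the unit disc times $\mathbb T^3$, with $M=P=\hat p=0$. There $N=\eta I_n'(\eta)/I_n(\eta)$, where $\eta$ is the length of the momentum on the torus. Let $w^2=n^2+\eta^2$ and $\tau=n^2/w^2$. The term of degree $-2$ in the Debye expansion of $N$ is $(1-\tau)(-1+12\tau-15\tau^2)/8w^2$. With $\langle\tau\rangle=\frac14$, $\langle\tau^2\rangle=\frac18$ and $\langle\tau^3\rangle=\frac5{64}$ we get $i_1=\frac3{512}$. Equation (\ref{i1}) gives $\frac1{512}(-40+54-11)$, the same number.

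Finally, we test (\ref{finite}) at first order in $m$ on the flat ball, where $N=MI_x'(M)/I_x(M)-\frac32$. Put $L_0=x^2-\frac94+p$, so that $(x^2-\frac14)/L_0=1+(2-p)/L_0$. By the Debye and Euler--Maclaurin expansions, the growing terms with odd powers of $M$ in $\sum2xN$ and $\sum2x(N-M)/L_0$ are $-\frac23M^3-\frac13M$ and $M(\ell-2)$ respectively. Also $\sum2xL_0^{-z}=\frac43-p$ at $z=0$. The corresponding terms of $6\ln(\det A/\det H)$ are
\[
mM\Big(-\tfrac43M^2+6p-\tfrac{34}3+2(2-p)\ln4M^2\Big),
\]
as predicted by (\ref{finite}).

\section{Conclusions}

The scale $\sqrt{Mm}$ in the one-loop action of this model is the threshold of a single bound mode. Once the propagator of that mode is kept exact, the curvature expansion is valid up to the bulk mass, with a remainder uniform down to $m=0$. For a four-dimensional brane we have completed the one-loop divergences and reduced the renormalized action to the determinant of $-\Box+v$ and explicit local terms.

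The nonlocal functionals that remain belong to an ordinary Laplace type operator on a manifold without boundary. They can be evaluated on symmetric branes from the spectrum, or by covariant perturbation theory \cite{CPT}, with no further reference to the bulk.

Two problems remain open. Our finite terms require a heavy bulk field, and for $M=0$ we have obtained only the divergences. In that case the bulk continuum is itself gapless, and form factors like those found for Dirichlet and Neumann boundaries in \cite{BFGM} will be needed. We have also treated only a free scalar field, so our cutoff says nothing about the strong coupling caused by the self-interaction of the DGP graviton.

\end{document}
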